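\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}

\title{The Exact Threshold for Binary Griesmer Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed dimension $k$, the binary Griesmer bound is attained at all but finitely many minimum distances. The largest exception $D(k)$ has been known from code tables for $k\le8$. We determine $D(k)$ for every $k\ge5$. More generally, when $d$ is $s2^{k-1}$ minus a sum of $s+1$ distinct powers of $2$ below $2^{k-1}$, we give a necessary and sufficient condition for the existence of a Griesmer code with minimum distance $d$. Both results come from a sharp bound on the dimension of certain divisible codes, which we prove by lifting extremal codewords through residual codes.
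\end{abstract}

\noindent\textbf{MSC 2020.} 94B05, 94B65, 51E21.\\
\noindent\textbf{Keywords.} Griesmer code, divisible code, residual code, projective dual.

\section{Introduction}

All codes in this paper are binary and linear unless we say otherwise. Griesmer \cite{Gr} proved that an $[n,k,d]$ code has
\[n\ge g(k,d):=\sum_{i=0}^{k-1}\lceil d/2^i\rceil ,\]
and a code attaining equality is a \emph{Griesmer code}. For fixed $k$ such codes exist for all large $d$ \cite{SS,BM}. For $k\ge5$, let $D(k)$ be the largest $d$ for which no $[g(k,d),k,d]$ code exists.

Each $d\ge1$ has a unique expression
\begin{equation}\label{eq:d}
d=s2^{k-1}-\sum_{c\in\tau}2^{k-1-c},\qquad \tau=\{c_1<c_2<\cdots\}\subseteq\{1,\dots,k-1\},
\end{equation}
and then $g(k,d)=s(2^k-1)-\sum_{c\in\tau}(2^{k-c}-1)$. The classical existence theorem is the following.

\begin{theorem}[Belov, Logachev and Sandimirov \cite{BLS}]\label{thm:belov}
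If $|\tau|\le s$, or if $c_1+\dots+c_{s+1}\ge k$, then a $[g(k,d),k,d]$ code exists.
\end{theorem}

Helleseth \cite{H81} classified the Griesmer codes with $s=1$. For $s\ge2$ there are further constructions \cite{HT,H83}, and no such classification is available. The optimal lengths are known for all $d$ only when $k\le8$ \cite{BJV}. Over $\F_q$, the analogue of $D(k)$ is known when $q$ is large compared with $k$ \cite{Ma,Kl}. Kawabata and Maruta \cite{KM} point out that its determination is open for $q<k$, apart from small cases. We solve this problem for $q=2$.

\begin{theorem}\label{thm:D}
Let $k\ge5$, let $r$ be the least integer with $r(r+1)/2\ge k+2$, and put $j=r(r+1)/2-k$, so that $2\le j\le r+1$. Then
\[
D(k)=\begin{cases}(2r-7)2^{k-2}+2^{k-1-r}+2^{k-1-j},& j\le r,\\
(4r-15)2^{k-3}+2^{k-r},& j=r+1.\end{cases}
\]
\end{theorem}

For $k=5,\dots,14$ the values are $6,20,44,104,336,800,1632,3392,7296,18688$.

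For a finite set $\tau$ of positive integers, let $m(\tau)\ge0$ be the largest $m$ with $\{1,\dots,m\}\subseteq\tau$, and put
\[\Sigma(\tau)=\sum_{c\in\tau}c,\qquad \Lambda(\tau)=\Sigma(\tau)+\max\{m(\tau)-1,0\}.\]

\begin{theorem}\label{thm:crit}
Let $d$ be as in \eqref{eq:d}, with $|\tau|=s+1$. A $[g(k,d),k,d]$ code exists if and only if $k\le\Lambda(\tau)$.
\end{theorem}

\begin{theorem}\label{thm:div}
Let $\tau\subseteq\{1,\dots,e+1\}$ be nonempty. The largest dimension of a $2^e$-divisible code of effective length $\sum_{c\in\tau}(2^{e+1}-2^{e+1-c})$ is $\Lambda(\tau)$.
\end{theorem}

For example, at effective length $e2^{e+1}+1$ the largest dimension is $(e^2+5e+2)/2$. Ward's divisible code bound \cite{W92} gives $(e+1)^2$ here.

Our method comes from the work of Deng, Huang and Xiang \cite{DHX} on the divisibility of Griesmer codes. They build a basis by induction through residual codes and through subcodes shortened at endpoints (points of maximum multiplicity). At each step they choose an extremal preimage of an extremal word of the residual code. We carry out this induction in the projective dual \cite{DS} of a Griesmer code, whose heaviest words are the endpoints. Instead of a divisor of the weights, we keep track of the dimension lost at each step.

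The new part of Theorems \ref{thm:D}--\ref{thm:div} is nonexistence. We include a short construction for the other direction, but claim no priority for it: it overlaps with \cite{HT,H83}, and the extremal divisible codes are close to the doubled codes of \cite{BC}.

Section \ref{sec:pre} sets up the dual problem, and Section \ref{sec:lift} contains the lifting lemmas. Sections \ref{sec:sat} and \ref{sec:bound} prove the dimension bound. Section \ref{sec:main} gives the construction and deduces the three theorems.

\section{Preliminaries}\label{sec:pre}

\subsection{Weighted Codes}

Let $\Omega$ be a finite set whose elements have positive rational masses. From now until the end of Section \ref{sec:bound}, $|S|$ denotes the mass of $S\subseteq\Omega$. We identify binary words with subsets of $\Omega$. A \emph{weighted code} is a linear code $V$ whose words cover $\Omega$ and all have integer mass, called their \emph{weight}. Up to repeating coordinates, this is a divisible code with its divisor scaled to $1$.

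Since $2|u\cap v|=|u|+|v|-|u+v|$, any two words meet in a set of mass in $\hf\mathbb Z$. We use this constantly. A word $v$ \emph{halves} $S$ if $|v\cap S|=|S|/2$, and is \emph{constant on} $S$ if it contains $S$ or misses $S$. A \emph{unit} is a word of weight $1$. Every word either halves a given unit or is constant on it. Two distinct units that meet are said to \emph{cross}; their sum is then a unit. A \emph{simplex} is a subcode whose nonzero words are all units.

Let $A_h$ be the code of all subsets of $h$ points of mass $1$. Let $Q$ be the code of even subsets of four points of mass $\hf$, and put $E_h=Q\oplus A_{h-2}$. Then $\dim E_h=h+1$. We write $\cong$ for a linear isometry.

For $x\in V$ put
\[K(x)=\{z\in V:z\subseteq x\},\qquad \kappa(x)=\dim K(x).\]
The \emph{residual code} $V_x$ consists of the sets $v'=v\setminus x$, with all masses on $\Omega\setminus x$ doubled. The weight of $v'$ in $V_x$ is the integer $\|v'\|=|v|+|v+x|-|x|$. Thus $V_x$ is a weighted code, and $\dim V=\kappa(x)+\dim V_x$. Primed symbols refer to $V_x$.

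We say that $V$ has \emph{type} $\tau$ if $|\Omega|=N(\tau):=\sum_{c\in\tau}(2-2^{1-c})$. We then write $h$ for the number of elements of $\tau$. We put $b=1$ if $1\in\tau$ and $b=0$ otherwise, and
\[\tau'=\{c-1:c\in\tau,\ c\ge2\},\qquad h'=h-b.\]

\begin{lemma}[cf.\ \cite{KK20}]\label{lem:max}
A code of type $\tau$ has maximum weight $h$. If $|x|=h$, then $V_x$ has type $\tau'$.
\end{lemma}

\begin{proof}
Consider a weighted code of total mass $N(\tau)-2j$, where $j\ge0$ is an integer. Its average weight exceeds $h-j-1$, so it has a word of weight $h-j+i$ with $i\ge0$. The residual code of any such word has total mass $N(\tau')-2(j+i)$. Induction on $\max\tau$, starting from $\tau=\emptyset$, gives $j=i=0$.
\end{proof}

Words of weight $h$ are called \emph{top}, and words of weight $h-1$ \emph{near-top}. Let $\kappa(V)$ be the least value of $\kappa(x)$ over the top words $x$, and call a top word attaining it \emph{optimal}. The \emph{excess} of $V$ is $\beta(V)=\dim V-\Sigma(\tau)$. Every top word $x$ satisfies
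\begin{equation}\label{eq:beta}
\beta(V)=\beta(V_x)+\kappa(x)-h .
\end{equation}
Our goal is the following bound.

\begin{theorem}\label{thm:dim}
A weighted code of type $\tau$ has dimension at most $\Lambda(\tau)$.
\end{theorem}

\subsection{Cosets}

Let $V$ have type $\tau$, and fix a top word $x$. The \emph{coset over} $y'\in V_x$ is the set of preimages of $y'$ in $V$, and its \emph{width} is $\ell=h-\|y'\|$. Each word $y$ of this coset has $|y|+|y+x|=2h-\ell$. So all weights in the coset lie between $h-\ell$ and $h$. The coset over a top word has width $b$, and the coset over a near-top word has width $b+1$.

Restriction maps $K(y)$ into $K(y')$. Let $J(y)=K(x)\cap K(y)$ be its kernel and $L(y)$ its image, so that $\kappa(y)=\dim J(y)+\dim L(y)$. For $z\in V$ put
\[\theta(z)=|z\cap x|-|z\setminus x|=|z|-\|z'\|=h-|z+x|\ge0 .\]
For $z\in K(y)$ we have $\theta(z)+\theta(y+z)=\theta(y)$. This gives two facts.
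\begin{itemize}
\item[(F1)] A word $z$ is determined by $z\cap x$. If $|z\cap x|=\hf$, then $z$ is a unit.
\item[(F2)] On $K(y)$, restriction lowers weights by at least $0$ and at most $\theta(y)$. Hence the words of $J(y)$ have weight at most $\theta(y)$. If $y+x$ is top, then $K(y)\cong L(y)$.
\end{itemize}

\section{Lifting Words from a Residual Code}\label{sec:lift}

Throughout this section $x$ is a top word. Two subcodes are \emph{orthogonal} if each word of one meets each word of the other in integer mass. Put $\iota(y)=\kappa(y)$ if $K(y)$ is orthogonal to itself, and $\iota(y)=\kappa(y)-1$ otherwise.

\begin{lemma}\label{lem:orth}
If $L,L^*\subseteq K(y')$ are orthogonal, then $\dim L+\dim L^*\le2\iota(y')$. For every $y$, the subcodes $L(y)$ and $L(y+x)$ of $V_x$ are orthogonal.
\end{lemma}

\begin{proof}
For the first claim we may assume that $L=K(y')$ and that $z_1,z_2\in L$ meet in nonintegral mass. Then none of $z_1,z_2,z_1+z_2$ lies in $L^*$, so $L^*$ has codimension at least $2$. For the second claim, words of $K(y)$ and $K(y+x)$ meet only outside $x$, where masses are doubled in $V_x$.
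\end{proof}

\begin{lemma}\label{lem:half}
Let $J$ be a simplex of dimension at least $2$ with support $S$. Let $u\in J$ be a unit, and let $y$ be a word with $y\cap S=u$. Then the traces $z\cap u$, for $z\in K(y)$, form a space of dimension at most $2$. If $\dim J\ge3$, no word of $K(y)$ halves $u$.
\end{lemma}

\begin{proof}
Suppose $z\in K(y)$ halves $u$, and let $t\in J\setminus\spn u$. The set $z\cap t=z\cap t\cap u$ has mass $0$ or $\hf$. So $z\cap u$ equals $t\cap u$ or $(t+u)\cap u$. Distinct words of $J$ have distinct traces on $u$, and both claims follow.
\end{proof}

The next lemma will show that certain subcodes are closed under intersection. The idea is borrowed from proofs of Kneser-type theorems for products of codes, such as \cite{MZ}.

\begin{lemma}\label{lem:mult}
Suppose that $y$ halves every word of a subcode $K_0$. If $p,q,t\in K_0$ and $(y\cap p)+q\subseteq y+t$, then $q=p\cap t$.
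\end{lemma}

\begin{proof}
The word $y$ halves every intersection of two words of $K_0$. Hence it halves $q\setminus t$ and $(p+q)\cap t$. By hypothesis the first set lies in $y$ and the second misses $y$. So both are empty.
\end{proof}

\subsection{Cosets of Width One}

In a coset of width $1$, every word containing a unit of $K(x)$ is top. For a top word $y$, the code $J(y)$ is a simplex by (F2). Given a unit $u\in J(y)$, the \emph{partner} $y^*=y+x+u$ is top, and
\[y\cap y^*\cap x=u,\qquad x\subseteq y\cup y^*.\]
We record three properties.
\begin{itemize}
\item[(P1)] If $\dim J(y)=2$, then $\dim J(y^*)\le2$. If $\dim J(y)\ge3$, then no word of $K(y^*)$ halves $u$, so $J(y^*)=\spn u$. Both statements follow from Lemma \ref{lem:half}.
\item[(P2)] Suppose that $\dim J(y)=\dim J(y^*)=2$. Then there are disjoint \emph{cells} $a_1,\dots,a_4$ of mass $\hf$, with $u=a_1\cup a_2$. The code $J(y)$ consists of the even unions of $a_1,a_2,a_3$, and $J(y^*)$ of the even unions of $a_1,a_2,a_4$. Together they span a copy of $Q$. Intersecting with the units of $Q$ shows that all words of $K(y)$ and $K(y^*)$ are constant on each cell. Hence $L(y)$ and $L(y^*)$ are orthogonal.
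\item[(P3)] The code $K(y)\cap K(y^*)$ consists of the words $z\in K(y)$ with $z\cap x\subseteq u$. The intersection of $K(y)+K(y^*)$ with $K(x)$ has dimension
\[\kappa(y)+\kappa(y^*)-\dim\bigl(K(y)\cap K(y^*)\bigr)-\dim\bigl(L(y)+L(y^*)\bigr).\]
\end{itemize}

\begin{lemma}\label{lem:w1}
A coset of width $1$ over $y'$ contains a top word $y$ with $\kappa(y)\le\iota(y')+2$.
\end{lemma}

\begin{proof}
Choose a top word $y$ with $\dim J(y)$ least. By (P1), $\dim J(y)\le2$. If $\dim J(y)\le1$, we are done. Otherwise (P2) applies, and Lemma \ref{lem:orth} shows that $y$ or its partner works.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that every top word $y$ in a coset of width $1$ over $y'$ has $\kappa(y)\ge\kappa(y')+2$. Then equality always holds, and the coset contains partners $y,y^*$ as in {\rm(P2)}. Let $S$ be the union of the four cells. Then $x\setminus S$ is a disjoint union of $n\ge\kappa(y')-1$ nonzero words $t_1,\dots,t_n$, each halved by $y$.

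If $n=\kappa(y')-1$, there are $z_0,\dots,z_n\in K(y)$ whose images form a basis of $K(y')$, with $z_0\cap x=a_1$ and $z_i\cap x=y\cap t_i$ for $i\ge1$.
\end{lemma}

\begin{proof}
By (P1), every top word of the coset has $\dim J=2$ and $L=K(y')$. Fix partners $y,y^*$, and let $K_0$ consist of the words of $K(x)$ missing $S$. For $t\in K_0$ the word $y+t$ contains $u$, so it is top. Hence $y$ halves $t$. Moreover, $y+t$ and $y^*+t$ are partners with the same cells as $y$ and $y^*$.

A word $t\in K(x)$ that is constant on the cells contains an even number of them. Otherwise $y+t+Q$ would contain two words whose weights differ by $2$. Thus $t\setminus S\in K_0$ for such $t$.

Lift $z'\in K(y')$ to $z\in K(y)$ and to $z^*\in K(y^*)$, and put $p(z')=(z+z^*)\setminus S\in K_0$. The map $p$ is linear, $p(y')=x\setminus S$, and $y\cap p(z')=z\cap(x\setminus S)$. Given $t\in K_0$, also lift $z'$ to $z_t\in K(y+t)$. Lemma \ref{lem:mult} with $q=(z+z_t)\setminus S$ gives $p(z')\cap t\in K_0$. So the atoms $t_1,\dots,t_n$ of the Boolean algebra generated by the image of $p$ lie in $K_0$. Clearly $n$ is at least the rank of $p$.

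If $z'\ne0$ and $p(z')=0$, we can adjust $z$ by a word of $J(y)$ so that $z\cap x=a_1$. By (F1) there is at most one such word $z_0$. Hence $n\ge\kappa(y')-1$. If equality holds, then $z_0$ exists and each $t_i$ is in the image of $p$. Adjusting the corresponding lifts by $J(y)$ and $z_0$ makes them miss $S$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $b=1$, and let $x'$ be a top word of $V_x$ with $\kappa(x')\le h-1$. Suppose that all top words over $x'$ have $\kappa\ge h+1$. Then Lemma \ref{lem:rigid} applies with $n=\kappa(x')-1=h-2$, and the $t_i$ and $z_i$ are units. Moreover,
\[K(x')\cong A_{h-1},\qquad K(y)\cong E_h,\qquad \kappa(x)\ge h+1.\]
\end{corollary}

\begin{proof}
The lemma gives $\kappa(x')=h-1$ and $n\ge h-2=|x\setminus S|$. So $n=h-2$ and the $t_i$ are units. The $z_i$ are units by (F1), and they are disjoint inside $x$. Two of them that crossed would have the same image in $V_x$, so they are pairwise disjoint. Now $J(y)$ and $z_0$ span a copy of $Q$, and $K(x)$ contains $Q\oplus\spn{t_1,\dots,t_n}$.
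\end{proof}

\subsection{Cosets of Width Two}

If $y$ is near-top in a coset of width $2$, then so is $y+x$. In that case $J(y)$ and $J(y+x)$ are simplices with disjoint supports.

\begin{lemma}\label{lem:w2}
Let $X$ be a coset of width $2$ over $y'$.
\begin{enumerate}
\item[(i)] Let $y\in X$ be near-top with $\dim J(y+x)\ge2$, and let $\tilde u\in J(y+x)$ be a unit. Then $y+\tilde u$ is top and $\kappa(y+\tilde u)\le\kappa(y)+2$. If $\dim J(y+x)\ge3$, then $\kappa(y+\tilde u)=\kappa(y)+1$.
\item[(ii)] $X$ contains a top word with $\kappa\le\kappa(y')+2$, or a near-top word $y$ such that $J(y)$ and $J(y+x)$ both have dimension at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take traces on $\tilde u$ of the words of $K(y+\tilde u)$. The kernel is $K(y)$, and Lemma \ref{lem:half} bounds the image.

For (ii), suppose first that $X$ has a near-top word $y$. If $\dim J(y)\le1$ and $\dim J(y+x)\ge3$, or vice versa, use (i). If both dimensions are at least $2$, take units $u\in J(y)$ and $\tilde u\in J(y+x)$. Applying Lemma \ref{lem:half} to $u$ and to $\tilde u$ shows that the near-top word $y+x+u+\tilde u$ is as required. In the remaining cases $y$ itself works.

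Now suppose that $X$ has only the weights $h$ and $h-2$. For each top word of $X$, the nonzero words of $J$ then have weight $2$. Let $y$ be top. We may assume that $\dim J(y)\ge3$. Take $0\ne t\in J(y)$ and consider the top word $y^*=y+x+t$. For $z\in J(y)\setminus\spn t$ and $z^*\in J(y^*)\setminus\spn t$ we have
\[|y+z+z^*|=h-2+2|z\cap z^*|.\]
Here $z\cap z^*\subseteq t$, and both $z$ and $z^*$ halve $t$. So $z^*\cap t$ equals $z\cap t$ or its complement in $t$. This cannot hold for every $z$. Hence $J(y^*)=\spn t$, and $y^*$ works.
\end{proof}

\section{Saturated Codes}\label{sec:sat}

\begin{definition}
A top word $x$ is \emph{deficient} if $\kappa(x)\le h$ and $K(x)\not\cong A_h$. A code is \emph{saturated} if it has no deficient top word. A top word $x$ is \emph{standard} if $K(x)\cong A_h$ or $K(x)\cong E_h$.
\end{definition}

Note that $\iota(x)=h$ for a standard top word $x$.

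\subsection{Standard Words}

\begin{lemma}\label{lem:std}
Let $b=1$, let $x$ be top, and let $x'$ be a standard top word of $V_x$. Suppose that every top word over $x'$ has $\kappa\ge h+1$. Then one of them has $\kappa=h+1$. If also $\kappa(x)\le h+1$, then $V$ has a top word $w$ with $\kappa(w)=\kappa(x)$ such that $K(w)$ is isometric to a subcode of $E_h$.
\end{lemma}

\begin{proof}
If $K(x')\cong A_{h-1}$, use Corollary \ref{cor:rigid}. So let $K'=K(x')\cong E_{h-1}$, of dimension $h$. On $K'$ the function $(v_1,v_2)=2\|v_1\cap v_2\|\bmod 2$ is an alternating bilinear form of rank $2$. Its radical $R$ is spanned by the $h-3$ units of the summand $A_{h-3}$ and the word of weight $2$ in the summand $Q$. Every top word over $x'$ has $J\ne0$. We consider pairs of partners $y,y^*$ with common unit $u$.

\medskip\noindent\textbf{Case 1.} \emph{In some pair, no word of $K(y)$ halves $u$.}
Then $K(y)=\spn u\oplus K(y+u)$, and $K(y+u)$ embeds isometrically in $K'$ by (F2). Hence $K(y)\cong E_h$. By (P3), $\kappa(x)\ge2(h+1)-1-h=h+1$, so $w=y$ works.

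\medskip\noindent\textbf{Case 2.} \emph{Some pair is as in {\rm(P2)}.}
The subcodes $L(y)$ and $L(y^*)$ are orthogonal and have dimension at least $h-1$. So they are the same hyperplane of $K'$, and it contains $R$. This hyperplane is spanned by $h-1$ disjoint units.

Lift each of these units to a word of $K(y)$ containing either no cell or just $a_1$. Such a lift misses a unit of $J(y)$. Adding that unit raises $\theta$ by $1$, so the lift has $\theta=0$ and is a unit. By (F1) the lifts are pairwise disjoint. Since $y$ contains three cells, exactly one lift contains $a_1$. Hence $K(y)\cong E_h$. By (F1) and (P3), $\kappa(x)\ge2(h+1)-2-(h-1)=h+1$, and again $w=y$ works.

\medskip\noindent\textbf{Case 3.} \emph{Neither case occurs.}
By (P1), all top words over $x'$ have $\dim J\le2$. In each pair one member, say $y$, has $J(y)=\spn u$. So $L(y)=K'$ and $\kappa(y)=h+1$. For $z\in K(y)$ and $z^*\in K(y^*)$, integrality of $2|z\cap z^*|$ gives
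\begin{equation}\label{eq:N}
(z',z^{*\prime})=1\iff z\cap u\text{ and }z^*\cap u\text{ are linearly independent modulo }u .
\end{equation}

Let $H$ be the space of traces of $K(y^*)$ on $u$, modulo $u$. Then $\kappa(y^*)=\dim L(y+x)+1+\dim H$. Lemma \ref{lem:orth} gives $L(y+x)\subseteq R$, so $\dim H\ge2$. Fix $z\in K(y)$ halving $u$. By \eqref{eq:N}, the map $z^*\mapsto(z',z^{*\prime})$ induces a linear function on $H$ with at most two zeros. Therefore $\dim H=2$ and $L(y+x)=R$. Now \eqref{eq:N} also shows:
\begin{equation}\label{eq:star}
\text{if $z\in K(y)$ and $z'\in R$, then $z$ does not halve $u$.}
\end{equation}

Thus $R\subseteq L(y+u)\cap L(y+x)$. By (F2), the $h-3$ units of $A_{h-3}$ lift to disjoint units $z_i\subseteq y+u$ and to disjoint units $z_i^*\subseteq y+x$. The words $U_i=z_i+z_i^*$ are disjoint units of $K(x)$, and they miss $u$.

We claim that no $t\in K(x)$ halves $U_i$. Such a word $t$ is constant on $z_i\cap x$ and on $z_i^*\cap x$, so one of $y+t$ and $y+t+x$ contains $U_i$. That word and its partner with respect to $U_i$ both contain $z_i$. But $z_i$ halves $U_i$ and $z_i'\in R$. This contradicts \eqref{eq:star} for the new pair, and proves the claim.

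It follows that $K(x)\cong K_1\oplus A_{h-3}$. Here $K_1$ is supported on the disjoint union of $u$ and a word $p$ of weight $2$. Each word of $K_1$ that halves $u$ is a unit, or becomes one on adding $p$.

Suppose two such units $t_1,t_2$ have traces on $u$ that are independent modulo $u$. Then they cross, and the sets $t_1\setminus u$ and $t_2\setminus u$ overlap. The word $y$ is constant on each of these sets. So $y$ or $y^*$ contains $u$, $t_1$ and $t_2$, contrary to $\dim J\le2$. Hence $K_1$ splits $u$ in at most one way.

Finally let $\kappa(x)\le h+1$, so that $\dim K_1\le4$. If no word of $K_1$ halves $u$, then $K_1=\spn u\oplus K(p)$, and $K(p)$ embeds in $Q$. Otherwise $K_1$ is spanned by $K(p)$, $u$, and a unit $t$ crossing $u$, and $\dim K(p)\le2$. If $K(p)$ splits $p$ into two units, then $t\setminus u$ lies in one of them. In each case $K_1$ embeds isometrically in $E_3$, so $w=x$ works.
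\end{proof}

\begin{proposition}\label{prop:sat}
Let $V$ have type $\tau$.
\begin{enumerate}
\item[(a)] Let $x$ be top. If $V_x$ is not saturated, then neither is $V$. If in addition $b=0$, then $\kappa(V)\le h-1$.
\item[(b)] We have $\kappa(V)\le h+1$. If equality holds, then $1,2\in\tau$ and some top word has $K\cong E_h$.
\end{enumerate}
In particular, a saturated code has an optimal standard word and has $\beta\ge0$.
\end{proposition}

\begin{proof}
(a) Let $x'$ be deficient, and let $X$ be the coset over $x'$.

First let $b=0$. All words of $X$ are top, so each $y\in X$ halves every word of $K(x)$. Suppose they all have $\kappa\ge h$. Then $\kappa(x')=h$ and $L(y)=K(x')$ for all $y\in X$. Fix $y$. Lift $z'\in K(x')$ to $z\in K(y)$ and to $z^*\in K(y+x)$, and put $p(z')=z+z^*$. This is an isometric embedding of $K(x')$ in $K(x)$. Lemma \ref{lem:mult}, applied to the lifts in $K(y+t)$, gives $p(z')\cap t\in K(x)$ for all $t\in K(x)$. So the image of $p$ generates a Boolean algebra whose atoms are words. There are at least $h$ atoms, and their total weight is $h$. Thus $K(x')\cong A_h$, a contradiction.

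Now let $b=1$, and suppose that $V$ is saturated. By Corollary \ref{cor:rigid}, some top word $y\in X$ has $\kappa(y)\le h$. Thus $K(y)\cong A_h$, and $J(y)$ contains a unit $u$. By (F2), $K(y+u)\cong A_{h-1}$ embeds isometrically in $K(x')$. This is again a contradiction.

(b) We use induction on $\max\tau$; the case $\tau=\emptyset$ is trivial. Suppose that $\kappa(V)\ge h+1$, and let $x$ be optimal. By (a) and induction, $V_x$ has a standard top word. If $b=0$, Lemma \ref{lem:orth} gives a top word over it with $\kappa\le h$. So $b=1$. Lemma \ref{lem:std} now shows that $\kappa(V)=h+1$ and that we may choose $x$ with $K(x)\cong E_h$.

Suppose that $2\notin\tau$. Then $1\notin\tau'$, so $V_x$ has a top word $x'$ with $\kappa(x')=h'$. Apply Lemma \ref{lem:orth} in $V_x$ to the coset over a standard top word of $(V_x)_{x'}$. It gives a top word $y'$ with $\kappa(y')\le h'$ such that $x'+y'$ is also top.

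Lemma \ref{lem:rigid} applies to the cosets over $x'$ and over $y'$. Each therefore contains a word that is constant on the cells of the unique $Q\subseteq K(x)$ and contains three of them. The sum of these two words contains an even number of cells. Adding words of $Q$ to it produces weights differing by $2$, in a coset of width $1$. This is impossible.

The last assertion follows from (a), (b) and \eqref{eq:beta}.
\end{proof}

\subsection{Frames}

\begin{definition}
A \emph{frame} of $V$ consists of $h$ pairwise disjoint units $u_1,\dots,u_h$ and a word $y_0$ such that every $y\in y_0+\spn{u_1,\dots,u_h}$ is near-top and has $\kappa(y)\le h-\beta(V)$.
\end{definition}

We use two published results.
\begin{itemize}
\item Kiermaier and Kurz \cite[Theorem 1]{KK23}: a binary $\Delta$-divisible code spanned by words of weight $\Delta$ is, up to zero coordinates, a direct sum of codes of minimum weight $\Delta$. Each summand is a repetition of a simplex code, of a first order Reed--Muller code of dimension at least $3$, or of an even weight code of length at least $5$.
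\item Rado \cite{Ra}, in defect form: suppose that any $q$ members of a family of $N$ subsets of a vector space span a space of dimension at least $q-b$. Then some $N-b$ members have linearly independent representatives.
\end{itemize}

Let $x$ be top, and let $C$ be the span of the units of $K(x)$. We call the summands of $C$ given by the first result \emph{blocks}. Within a block, any two units are joined by a chain of crossing units. An \emph{atom} of a block $B$ is a class of coordinates in its support that $B$ does not separate. Let $W_B\supseteq C$ be the subspace of words of $V$ that are constant on every atom of $B$. We claim that
\begin{equation}\label{eq:W}
v\in W_B\iff\text{some word of $v+B$ is constant on a unit of $B$.}
\end{equation}

Indeed, every word halves a unit $u$ or is constant on it. By Fourier inversion, the coordinates of $u$, viewed as functionals on $V$, are uniformly distributed on an affine subspace. The atoms of $B$ inside $u$ are parallel flats of this subspace. A word constant on one of them is therefore constant on all of them, and agrees on $u$ with a word of $B$. Crossing units share an atom, so \eqref{eq:W} follows.

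For a block $B$ that is not a simplex, let $W_B^2\subseteq W_B$ consist of the words $v$ such that some word of $v+B$ is constant on two disjoint units of $B$. This is also a subspace containing $C$. For an even weight block it equals $W_B$. For a Reed--Muller block it consists of the words whose restriction to the block lies in $B$.

\begin{lemma}\label{lem:rado}
Suppose that $V_x$ has a frame $(u_1',\dots,u'_{h'};y_0')$, and let $\sigma:V_x\to V$ be any linear section of the restriction map. Then there is $y'\in y_0'+\spn{u_1',\dots,u'_{h'}}$ such that no word of $\sigma(y')+C$ is constant on $b+1$ pairwise disjoint units of $K(x)$.
\end{lemma}

\begin{proof}
Put $I=\sigma\spn{u_1',\dots,u'_{h'}}$. Let $\mathcal W$ be the indexed family of those spaces $W_B$ and $W_B^2$ that meet $\sigma(y_0')+I$. It suffices to find a point of this affine space lying in at most $b$ members of $\mathcal W$.

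Take $q$ members $W$, and let $\rho$ be the dimension spanned by the annihilators of the spaces $W\cap I$ in the dual of $I$. The intersection of these members with $I$ has dimension $h'-\rho$. It therefore contains a word $v$ such that $v'$ is the sum of at least $h'-\rho$ of the $u_i'$. The coset of $v$ has width at most $\rho+b$. On the other hand, some word of $v+C$ is constant on $q$ disjoint units. Adding these units changes its weight over a range of length $q$. Thus $q\le\rho+b$.

By Rado's theorem, all but $b$ of the annihilators have linearly independent representatives. Each representative is constant on $W\cap(\sigma(y_0')+I)$ for its member $W$. Choose a point at which every representative takes the other value.
\end{proof}

\begin{corollary}\label{cor:gap}
If $b=0$ and $V_x$ has a frame, then $\kappa(V)\le h-\beta(V_x)$.
\end{corollary}

\begin{proof}
Take $y=\sigma(y')$ from Lemma \ref{lem:rado}. Its coset has width $1$. Whichever of $y$ and $y+x$ is top has $J=0$, and hence has $\kappa\le\kappa(y')$.
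\end{proof}

\begin{proposition}\label{prop:frame}
A saturated code with $\beta\ge1$ has a frame.
\end{proposition}

\begin{proof}
We use induction on $\max\tau$. Let $x$ be optimal and standard. Then $V_x$ is saturated, and its excess $\beta'$ is $\beta$ or $\beta-1$.

Suppose that $\beta'\ge1$, so that $V_x$ has a frame. Since $\kappa(V)\ge h$, Corollary \ref{cor:gap} gives $b=1$. Take $y=\sigma(y')$ from Lemma \ref{lem:rado}; here $C=K(x)$. Every $v\in y+K(x)$ has $|v+x|-|v|$ even. So in any partition of $x$ into units, $v$ is constant on an even number of parts. By the lemma this number is $0$. Every unit of $K(x)$ belongs to such a partition. Hence $v$ is near-top, $J(v)=0$, and
\[\kappa(v)\le\kappa(y')\le h-1-\beta'\le h-\beta .\]
A partition of $x$ into units, together with $y$, is a frame.

Suppose that $\beta'=0$. Then $\beta=1$, $\kappa(V)=h+1$ and $b=1$. The residual codes of $V_x$ have nonnegative excess, so $V_x$ has a top word $x'$ with $\kappa(x')=h'$. Use the notation of Corollary \ref{cor:rigid}. Then $K(x)=Q\oplus\spn{t_1,\dots,t_{h-2}}$.

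Put $y_0=y+z_0$. This word is near-top, and $\kappa(y_0')=h-2$. It halves each of the units $a_1\cup a_2$, $a_3\cup a_4$, $t_1,\dots,t_{h-2}$. So all its translates by sums of these units are near-top. Each translate contains exactly two cells, so it has $\dim J=1$ and $\kappa\le h-1$. This is a frame.
\end{proof}

\section{The Proof of Theorem \ref{thm:dim}}\label{sec:bound}

By Proposition \ref{prop:sat}, each residual step adds at most $1$ to the excess. The main task is to show that a step with $b=0$ cancels all the excess accumulated so far.

\begin{proposition}\label{prop:main}
Let $V$ have type $\tau$ and excess $\beta$.
\begin{enumerate}
\item[(a)] If $1\notin\tau$, then $\beta\le0$.
\item[(b)] Suppose that $V$ is not saturated and $\beta\ge2$. Put $\delta=h-\beta$. Then $V$ has a near-top word with $\iota\le\delta-1$, and one of the following holds:
\begin{enumerate}
\item[(b1)] some near-top word has $\iota\le\delta-2$;
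\item[(b2)] some top word $w$ has $\kappa(w)\le\delta+2$, and $K(w)$ contains two $2$-dimensional simplices with disjoint supports;
\item[(b3)] there are near-top words $y,\tilde y$ such that $y+\tilde y$ is top, $\kappa(y)\le\delta-1$ and $\kappa(\tilde y)\le\delta$.
\end{enumerate}
\end{enumerate}
\end{proposition}

We prove both parts by a joint induction on $\max\tau$, establishing (a) first. The case $\tau=\emptyset$ is trivial.

\begin{proof}[Proof of {\rm(a)}]
Let $x$ be optimal, and put $\beta'=\beta(V_x)$ and $\delta=h-\beta'$. Here $h'=h$. By \eqref{eq:beta} we must show that $\kappa(V)\le\delta$.

If $\beta'\le0$, use Proposition \ref{prop:sat}(b). If $\beta'\ge1$ and $V_x$ is saturated, use Proposition \ref{prop:frame} and Corollary \ref{cor:gap}. If $\beta'=1$ and $V_x$ is not saturated, use Proposition \ref{prop:sat}(a). In the remaining case, part (b) applies to $V_x$.

If $V_x$ satisfies (b1), Lemma \ref{lem:w1} finishes the proof.

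Suppose that $V_x$ satisfies (b2), with top word $w'$, and take $y$ over $w'$. On the $4$-dimensional sum of the two simplices, $2\|v_1\cap v_2\|\bmod2$ is a nondegenerate bilinear form. The subcodes $L(y)$ and $L(y+x)$ are orthogonal, so one of them has codimension at least $2$ in $K(w')$. Both $y$ and $y+x$ are top and have $J=0$. Hence one of them has $\kappa\le\delta$.

Finally, suppose that $V_x$ satisfies (b3), with words $y',\tilde y'$, and assume that $\kappa(V)\ge\delta+1$. Lemma \ref{lem:rigid} applies over $y'$, and we use its notation. Optimality of $x$ gives
\[3+n\le\kappa(x)\le\kappa(y)=\kappa(y')+2\le\delta+1 .\]
Hence $n=\kappa(y')-1$, $\kappa(x)=\delta+1$, and $K(x)=Q\oplus\spn{t_1,\dots,t_n}$.

Let $\tilde y$ be a top word over $\tilde y'$. The word $y+\tilde y$ lies in a coset of width $0$. So it is top and halves every word of $K(x)$. If $\tilde y$ were constant on a unit of $Q$, it would be constant on all four cells. Then $y+\tilde y$ would be constant on some unit of $Q$, which is impossible. Thus $\tilde y$ halves every unit of $Q$, and so $|\tilde y\cap a_1|=\frac14$.

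Since $\kappa(\tilde y)>\kappa(\tilde y')$, the word $\tilde y$ contains a unit of $K(x)$. This unit must be some $t_i$. The word $z_i$ is then a unit with $z_i\cap x=y\cap t_i$. It is not contained in $\tilde y$, since otherwise it would miss the top word $y+\tilde y$. Hence $z_i\cap\tilde y=z_i\cap x$.

Let $\tilde y^*$ be the partner of $\tilde y$ with respect to $t_i$. Suppose that $v\in K(\tilde y)\cap K(\tilde y^*)$ halves $t_i$. Then $v\cap z_i\subseteq t_i$ has mass $0$ or $\hf$. So $v$ or $v+t_i$ agrees with $z_i$ on $x$, and equals $z_i$ by (F1). This is impossible, because $z_i\not\subseteq\tilde y$. Thus $K(\tilde y)\cap K(\tilde y^*)=\spn{t_i}$.

The dimension in (P3) is now at least $2(\delta+1)-1-\delta=\kappa(x)$. Hence $K(x)\subseteq K(\tilde y)+K(\tilde y^*)$. Write
\[a_1\cup a_2=v_1+v_1^*,\qquad a_1\cup a_3=v_2+v_2^*,\]
with $v_1,v_2\in K(\tilde y)$ and $v_1^*,v_2^*\in K(\tilde y^*)$. On the cells, $\tilde y$ and $\tilde y^*$ are complementary. Therefore
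\[|v_1\cap v_2|-|v_1\cap v_2^*|=|\tilde y\cap a_1|=\tfrac14 .\]
Both terms on the left lie in $\hf\mathbb Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
By (a) we have $b=1$, and $\kappa(V)\le h$ since $V$ is not saturated. For optimal $x$, the excess of $V_x$ is $\beta'=\beta+h-\kappa(V)\ge\beta$.

\medskip\noindent\textbf{Case 1.} \emph{Either $\kappa(V)<h$, or $V_x$ is not saturated for some optimal $x$.}
In the first situation take any optimal $x$. Induction or Proposition \ref{prop:frame} gives a near-top word $y'$ of $V_x$ with
\[\iota(y')\le\delta-2,\qquad \kappa(y')\le h-1-\beta' .\]
A top word over $y'$ with $\kappa\le\kappa(y')+2$ would force $\beta\le1$. So Lemma \ref{lem:w2}(ii) gives a near-top word $y$ over $y'$ such that $J(y)$ and $J(y+x)$ have dimension at most $2$.

A $2$-dimensional simplex is not orthogonal to itself. Hence $\iota(y)\le\dim L(y)+1$, and likewise for $y+x$. By Lemma \ref{lem:orth}, either (b1) holds or
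\[\dim L(y)=\dim L(y+x)=\delta-2 .\]
In the latter case $\iota(y)\le\delta-1$. If one of $J(y)$ and $J(y+x)$ has dimension at most $1$, then (b3) holds. Otherwise Lemma \ref{lem:w2}(i) gives $\kappa(x)\le\kappa(y)+2=\delta+2$, and (b2) holds with $w=x$.

\medskip\noindent\textbf{Case 2.} \emph{$\kappa(V)=h$, and $V_x$ is saturated for every optimal $x$.}
We first choose an optimal $x$ that admits a linear map $\varphi:K(x)\to E_h$ which does not increase weights and whose kernel is a simplex. Start with any optimal word and a standard top word of its residual code. If some top word over the latter has $\kappa=h$, take it as $x$, and take restriction as $\varphi$; see (F2). Otherwise use Lemma \ref{lem:std}.

If $\ker\varphi\ne0$, it lies in a single block $B$ of $K(x)$. In that case choose the section $\sigma$ so that it maps the image of $W_B$ in $V_x$ into $W_B$. Take $y=\sigma(y')$ from Lemma \ref{lem:rado}. Since $\kappa(y')\le\delta-1$, every top word over $y'$ has $\dim J\ge\beta+1\ge3$.

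\smallskip\noindent\emph{Claim: $y+C$ contains a near-top word.}
Suppose not. Then no word of $y+C$ is constant on a unit of $K(x)$. By \eqref{eq:W} and the choice of $\sigma$, no word over $y'$ contains a unit of $\ker\varphi$. So $\varphi$ is injective on $J(w)$ for every top word $w$ over $y'$. The image $\varphi(J(w))$ has dimension at least $3$, and its weights are at most $2$.

Such a subcode of $E_h=Q\oplus A_{h-2}$ meets $Q$ in dimension at least $2$. Indeed, otherwise its projection to $A_{h-2}$ has a word of weight at least $2$. Every preimage of that word has zero $Q$-component, so the projection is injective. The projection then has dimension at least $3$, and so has a word of weight at least $3$, which is impossible.

Let $w$ be whichever of $y$ and $y+x$ is top. All nonzero words of $J(w)$ have weight $2$. Choose $0\ne t\in J(w)$, with $\varphi(t)\notin Q$ if possible. The word $w^*=w+x+t$ is top. Since $\dim Q=3$, the spaces $\varphi(J(w))$ and $\varphi(J(w^*))$ share an element other than $0$ and $\varphi(t)$. Thus $z+z^*\in\ker\varphi$ for some $z\in J(w)\setminus\spn t$ and $z^*\in J(w^*)$.

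The set $z\setminus t$ has mass $1$ and misses $w^*$, so it lies in $z+z^*$. As $\ker\varphi$ is a simplex, $z+z^*=z\setminus t$. This is a unit contained in $w$, a contradiction. The claim is proved.

\smallskip
Let $y_1\in y+C$ be near-top. It is not constant on two disjoint units of $K(x)$, so $J(y_1)=0$ or $J(y_1+x)=0$. By symmetry let $J(y_1)=0$. Then $\kappa(y_1)\le\delta-1$. If $\dim J(y_1+x)\ge2$, Lemma \ref{lem:w2}(i) gives a top word with $\kappa\le\delta+1<h$, which is impossible. Hence $\kappa(y_1+x)\le\delta$, and (b3) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
We use induction on $m=m(\tau)$. The case $m=0$ is Proposition \ref{prop:main}(a). For $m\ge1$ take an optimal $x$, and note that $m(\tau')=m-1$. By Proposition \ref{prop:sat}(b), $\kappa(x)\le h+1$, and $\kappa(x)\le h$ when $m=1$. Now \eqref{eq:beta} gives $\beta(V)\le m-1$.
\end{proof}

\section{The Proofs of Theorems \ref{thm:D}, \ref{thm:crit} and \ref{thm:div}}\label{sec:main}

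\subsection{The Projective Dual}

Let $k,d,s,\tau$ be as in \eqref{eq:d}, let $h$ be the number of elements of $\tau$, and put $\mu=\sum_{c\in\tau}2^{-c}$. Consider a matrix with $k$ rows in which each nonzero $v\in\F_2^k$ occurs $M(v)$ times as a column. Define $F(0)=h$, and $F(v)=s-M(v)$ for $v\ne0$. Put
\[\widehat F(\xi)=2^{-k}\sum_vF(v)(-1)^{\xi\cdot v}.\]
The matrix has $g(k,d)$ columns exactly when $\widehat F(0)=\mu$. In that case the codeword with message $\xi\ne0$ has Hamming weight $d+2^{k-1}\widehat F(\xi)$. So a Griesmer code corresponds to an integer-valued function $F$ such that
\begin{equation}\label{eq:F}
F(0)=h,\qquad \widehat F(0)=\mu,\qquad \widehat F\ge0,\qquad F(v)\le s\ \text{ for }v\ne0 .
\end{equation}

Give each $\xi\ne0$ the mass $2\widehat F(\xi)$, and discard the points of mass zero. By Fourier inversion, the total mass is $2(h-\mu)=N(\tau)$, and the set $\{\xi:\xi\cdot v=1\}$ has mass $h-F(v)$. These sets form a weighted code of type $\tau$, the \emph{projective dual}. If $h>s$, then $h-F(v)>0$ for all $v\ne0$, so the projective dual has dimension $k$.

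\subsection{The Construction}

The use of polynomials below follows \cite{BLS}. The case $m=1$ is the second condition of Theorem \ref{thm:belov}.

\begin{proposition}\label{prop:con}
Let $h\ge s+1$ and $1\le m\le s+1$. If $m\ge2$, assume that $c_m=m$, and that $s\ge2$ or $h=s+1$. If
\[k\le m-1+c_1+\dots+c_{s+1},\]
then a $[g(k,d),k,d]$ code exists.
\end{proposition}

\begin{proof}
Identify $\F_2^k$ with the polynomials in $T$ of degree less than $k$. Write $[f]$ for the indicator function of the multiples of $f$. Choose irreducible polynomials $f_i\ne T$ of degree $c_i$, and put
\[F=1-[T^{m-1}]+[T^{m-1}f_1]+\sum_{i=2}^m\bigl(2[T^{m-i+1}f_i]-[T^{m-i}f_i]\bigr)+\sum_{i>m}[f_i].\]
If $\deg f\le k$, the Fourier transform of $[f]$ is $2^{-\deg f}$ on the annihilator of the multiples of $f$, and zero elsewhere. Hence $F(0)=h$ and $\widehat F(0)=\mu$, and each term of the first sum has nonnegative transform.

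The only negative contribution to $\widehat F$ is $-2^{1-m}$, at functionals $\xi\ne0$ that vanish on the multiples of $T^{m-1}$. For such a $\xi$, choose $2\le i\le m$ so that $\xi$ vanishes on the multiples of $T^{m-i+1}$ but not on $T^{m-i}$. Then the $i$th term of the first sum contributes $2^{-m}$, and so does $[T^{m-1}f_1]$. Thus $\widehat F\ge0$.

Suppose that $v\ne0$ and $F(v)\ge s+1$. If $T^{m-1}\mid v$, then $F(v)$ is the number of $f_i$ dividing $v$. So $\deg v\ge m-1+c_1+\dots+c_{s+1}\ge k$, which is impossible.

Otherwise $T^{m-j}$ exactly divides $v$, for some $2\le j\le m$. Then $F(v)\le1+\#\{i>j:f_i\mid v\}$. This forces $h\ge s+j$, so $s\ge2$, and
\[\deg v\ge m-j+c_{j+1}+\dots+c_{j+s}.\]
We have $c_i=i$ for $i\le j$, and $c_i\ge i$ in general. So the right side exceeds $m-1+c_1+\dots+c_{s+1}$ by at least $(j-1)s-j\ge0$. Again $\deg v\ge k$, which is impossible. Hence \eqref{eq:F} holds.
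\end{proof}

\subsection{Completion of the Proofs}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Necessity is Theorem \ref{thm:dim} applied to the projective dual. Sufficiency is Proposition \ref{prop:con} with $m=\max\{m(\tau),1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Giving each nonzero coordinate the mass $2^{-e}$ produces a weighted code of type $\tau$. So Theorem \ref{thm:dim} gives the upper bound. If $h=1$, a repeated simplex code attains it. If $h\ge2$, apply Proposition \ref{prop:con} with $s=h-1$, $k=\Lambda(\tau)$ and $m=\max\{m(\tau),1\}$. The masses $2\widehat F(\xi)$ are multiples of $2^{1-\max\tau}$, and hence of $2^{-e}$. So the projective dual yields a $2^e$-divisible code of the required length and dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $d_0$ be the value stated in the theorem. In the form \eqref{eq:d} it has $s=r-3\ge1$, and its set of exponents is
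\[\tau_0=\begin{cases}\{2,\dots,r\}\setminus\{j\},&j\le r,\\ \{1,\dots,r-1\}\setminus\{2\},&j=r+1.\end{cases}\]
This set has $s+1$ elements, and $\Lambda(\tau_0)=\Sigma(\tau_0)=k-1$. By Theorem \ref{thm:crit}, no Griesmer code has minimum distance $d_0$.

Now let $d>d_0$ have parameters $s$ and $\tau$. By Theorem \ref{thm:belov} we may assume that $\tau$ has at least $s+1$ elements. There are three cases.

Suppose that $s=r-3$. Then $(c_1,\dots,c_{s+1})$ is lexicographically larger than the increasing list of $\tau_0$. Since $\tau_0$ is an interval with at most one gap, each $c_i$ is at least the corresponding entry of $\tau_0$. So $c_1+\dots+c_{s+1}\ge k$, and Theorem \ref{thm:belov} applies.

Suppose that $s=r-2$, so that $s\ge2$. Put $m=\min\{\max\{m(\tau),1\},s+1\}$. Then $c_i\ge i+1$ for $m<i\le s+1$. Hence
\[m-1+c_1+\dots+c_{s+1}\ge m-1+\frac{r(r-1)}2+(r-1-m)=\frac{r(r+1)}2-2\ge k,\]
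and Proposition \ref{prop:con} applies.

Finally, if $s\ge r-1$, then $c_1+\dots+c_{s+1}\ge r(r+1)/2>k$, and Theorem \ref{thm:belov} applies.
\end{proof}

\section{Summary and Discussions}

\subsection{Summary}

We have determined, in every dimension, the largest minimum distance at which the binary Griesmer bound is not attained. The proof bounds the dimension of the projective dual one residual code at a time. Each element of an initial run $1,\dots,m$ of $\tau$, apart from the last, can add one dimension beyond Belov's condition. A run that does not start at $1$ adds nothing.

\subsection{Discussions}

Two questions remain open. First, Theorem \ref{thm:crit} concerns sets $\tau$ with exactly $s+1$ elements. This is enough to determine $D(k)$, but it does not decide existence at every smaller distance.

\begin{problem}
Decide when a $[g(k,d),k,d]$ code exists if $s\ge2$ and $\tau$ has more than $s+1$ elements.
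\end{problem}

Second, our argument uses $q=2$ in an essential way, since it only meets cosets of width at most $2$. Over $\F_q$ the corresponding cosets are wider, and our lifting lemmas do not apply. In particular, we do not settle the ternary conjecture of Kawabata and Maruta \cite{KM}.

\begin{problem}
For $q\ge3$, determine the largest $d$ at which the $q$-ary Griesmer bound is not attained in dimension $k$.
\end{problem}

\end{document}
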